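# Sharp logarithmic non-collapsing for mean-convex mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews showed that the non-collapsing constant of a mean-convex mean curvature flow is preserved. Brendle showed that it tends to its optimal value as the curvature blows up. We determine the optimal rate of this improvement, including the constant. Where $tH^2$ is large, the outer radius is at least $(1-o(1))H^{-1}\log(tH^2)$, and the inscribed radius is at least $H^{-1}\big(1-\frac{n-1+o(1)}{\log(tH^2)}\big)$. The estimates are local and have sharp versions for $(m+1)$-convex flows. They imply convexity and cylindrical estimates of Hamilton–Ivey type. All the constants are attained by neckpinches.

## 1. Introduction

Let $n\ge2$, and let $\mathcal U$ be $\mathbb R^{n+1}$ or an open ball in it. A *flow in $\mathcal U$* is a smooth family of properly embedded hypersurfaces $M_t=\partial K_t\subset\mathcal U$ moving by mean curvature, with $H>0$. We write $\nu$ for the outward unit normal and $\lambda_1\le\dots\le\lambda_n$ for the principal curvatures. For distinct $x,y\in M_t$ put
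$$
\kappa(x,y)=\frac{2\langle x-y,\nu(x)\rangle}{|x-y|^2},\qquad
\mu(x)=\sup_y\kappa(x,y),\qquad
\rho(x)=\max\Big\{0,\ \sup_y\,(-\kappa(x,y))\Big\}.
$$
Then $1/\mu$ is the inscribed radius, $1/\rho$ is the outer radius, and $-\rho\le\lambda_1\le\lambda_n\le\mu$. The flow is *$\alpha$-noncollapsed* if $\mu,\rho\le H/\alpha$.

For $1\le m\le n-1$ and $\beta>0$ we also consider uniform $(m+1)$-convexity:
$$
\lambda_1+\dots+\lambda_{m+1}\ge\beta H. \tag{1}
$$
Closed flows preserve this condition. For $m=n-1$ and $\beta=1$ it is no restriction.

### Previous results

Following work of White [W] and Sheng–Wang [SW], Andrews [A] proved that closed flows preserve $\alpha$-noncollapsing. Brendle and Naff [BN] gave a local version. Brendle [B] improved Andrews' theorem to
$$
\mu\le(1+\varepsilon)H+C_\varepsilon,\qquad \rho\le\varepsilon H+C_\varepsilon\qquad\text{for every }\varepsilon>0,
$$
and Haslhofer and Kleiner [HK2] gave a local proof by blow-up. Under (1), Langford [L1, L2] obtained $\mu\le(\frac1{n-m}+\varepsilon)H+C_\varepsilon$.

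For embedded flows these results refine the convexity and cylindrical estimates of Huisken and Sinestrari [HS1, HS2]. Local forms of those estimates are due to Haslhofer–Kleiner [HK1], Langford [L3] and Cheng [C].

All of these improvements identify the limiting bound for a scale-invariant ratio, but state no rate of convergence. In three-dimensional Ricci flow, by contrast, the Hamilton–Ivey estimate gives an explicit logarithmic rate. Logarithmic terms are familiar from the asymptotics of individual neckpinches [AV, SX, CDS]. To my knowledge, neither the optimal order nor the optimal constant was known for general flows, even for $\lambda_1$.

### New results

**Theorem 1.** *Let $1\le m\le n-1$ and $\alpha,\beta,\eta>0$. There is $H_*=H_*(n,\alpha,\beta,\eta)>1$ with the following property. Let $M_t$, $t\in(t_0-R^2,t_0]$, be an $\alpha$-noncollapsed flow in $B_R(x_0)$ satisfying (1). If $x_0\in M_{t_0}$ and $RH(x_0,t_0)\ge H_*$, then at $(x_0,t_0)$*
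$$
\rho\le\frac{1+\eta}{2\log(RH)}\,H,\qquad\qquad
\mu\le\frac{H}{n-m}\Big(1+\frac{m+\eta}{2\log(RH)}\Big).
$$

**Corollary 2.** *Let $M_t$, $t\in[0,T)$, be a closed flow in $\mathbb R^{n+1}$ such that $M_0$ is $\alpha$-noncollapsed and satisfies (1). For every $\eta>0$, at all points where $tH^2\ge C(n,\alpha,\beta,\eta)$,*
$$
-\lambda_1\le\rho\le\frac{(1+\eta)H}{\log(tH^2)},\qquad
\lambda_n\le\mu\le\frac H{n-m}\Big(1+\frac{m+\eta}{\log(tH^2)}\Big),
$$
$$
|A|^2\le\frac{H^2}{n-m}\Big(1+\frac{2m+\eta}{\log(tH^2)}\Big).
$$

With $m=n-1$, this applies to every closed embedded mean-convex flow, which is the setting of [A]. The constants $1$, $m$ and $2m$ cannot be lowered:

**Theorem 3.** *For each $1\le m\le n-1$ there are a closed flow $M_t$, $t\in[0,T)$, satisfying (1) for some $\beta>0$, and points $x_t\in M_t$, such that $H(x_t,t)\to\infty$ as $t\to T$ and, at these points,*
$$
-\frac{\lambda_1}H\sim\frac\rho H\sim\frac1{2\log H},\qquad
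\frac{(n-m)\lambda_n}H-1\sim\frac{(n-m)\mu}H-1\sim\frac m{2\log H},
$$
$$
\frac{(n-m)|A|^2}{H^2}-1\sim\frac m{\log H}.
$$

As in [A, B], the flows here are smooth and embedded. We make no claim for immersed or weak flows.

### Method

The exterior estimate is a two-point maximum principle argument. We start from Andrews' computation, with the gradient term found by Brendle. The main new observation is that this term has a sharp lower bound. It comes from two facts: the extremal ball is an exterior ball at *both* contact points, and $\partial_t\kappa$ is given by a first-order formula. A bounded Bernstein-type correction of $\log H$ handles the regions that are not cylindrical.

The interior estimate is then deduced from the exterior one, first for $\lambda_n$ and then for $\mu$. Both steps rescale the *deviation* from the cylindrical value. Throughout we use the compactness theory of [HK1].

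## 2. Two-point computations

Set $k=n-m$. We write $A$ for both the second fundamental form and the shape operator, and put $S=A/H$. With the metric-compatible time derivative,
$$
\nabla_tA=\nabla^2H+HA^2=\Delta A+|A|^2A. \tag{2}
$$
Define
$$
\square=\partial_t-\Delta-|A|^2,\qquad \mathcal L=\partial_t-\Delta-2\nabla_{\nabla\log H}.
$$
Then $\square H=0$, $\square(Hu)=H\mathcal Lu$, $\mathcal LS=0$, and
$$
\mathcal L|S|^2=-2|\nabla S|^2,\qquad \mathcal L\log H=|A|^2-|\nabla\log H|^2. \tag{3}
$$

**Regularity.** In a chart write $y=x+s\xi$ with $|\xi|=1$. The numerator and denominator of $\kappa$ are then $s^2$ times smooth functions, the second of them positive. So $\kappa$ extends smoothly to $s=0$, where it is the normal curvature in the direction $\xi$ (compare [ALM]). Also $|\kappa|\le2/|x-y|$.

Hence, wherever $\mu>2/\operatorname{dist}(x,\partial\mathcal U)$, the function $\mu$ is locally the maximum of a compact family of smooth functions. There it is locally semiconvex in $(x,t)$, and either $\mu=\lambda_n$ or $\mu=\kappa(x,y)$ for some $y\ne x$. The same holds for $\rho$, with $-\lambda_1$ and $-\kappa$.

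**Expansion at the diagonal.** Let $\gamma$ be a unit speed geodesic of $M_t$ and let $a(s)=A(\gamma',\gamma')$. Then
$$
\kappa(\gamma(s),\gamma(s+h))=a+\tfrac13a'h+\tfrac1{12}\big(a''+a(a^2-|A\gamma'|^2)\big)h^2+O(h^3), \tag{4}
$$
with the coefficients evaluated at $s$. Indeed, the second $h$-derivative of $\langle\gamma(s)-\gamma(s+h),\nu(s)\rangle$ is
$$
a(s+h)\langle\nu(s+h),\nu(s)\rangle=a(s+h)\big(1-\tfrac12|A\gamma'|^2h^2\big)+O(h^3),
$$
while $|\gamma(s+h)-\gamma(s)|^2=h^2-\frac1{12}a^2h^4+O(h^5)$.

**Notation off the diagonal.** For $y\ne x$ put
$$
p=y-x,\qquad d=|p|,\qquad P=d^2/2,\qquad v=p^{\top}/P\in T_xM_t .
$$
For a function $u$ define the second difference
$$
[u]=\frac{u(y)-u(x)}P-\langle v,\nabla u(x)\rangle .
$$
We have $\kappa P=-\langle p,\nu(x)\rangle$. Differentiating in $x$, with $y$ fixed, gives the first two of the following identities. The third is Pythagoras' theorem.
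$$
\nabla_x\kappa=(\kappa-A)v,\qquad
\nabla_xv=-\frac1P I+\kappa A+v\otimes v,\qquad
\frac1P=\frac{\kappa^2+|v|^2}2. \tag{5}
$$

The next lemma is the computation of Andrews and Brendle (see [B, Proposition 5]), with the time derivative recorded separately.

**Lemma 4.** *Fix a sign $\pm$. Let $f$ have a second-order Taylor expansion at $(x,t)$, with $f(x,t)>0$. Suppose that $\pm\kappa(x',y',t')\le f(x',t')$ for all $(x',t')$ near $(x,t)$ with $t'\le t$ and all $y'$. Suppose equality holds at $(x,y,t)$, where $y\neq x$. Then $\kappa(y,x)=\kappa(x,y)$, and at $(x,t)$*
$$
\square f\le-2\langle v,\nabla f\rangle,\qquad \partial_tf\le\pm\big([H]+Hf^2\big).
$$

*Proof.* The extremal ball lies, within $\mathcal U$, on one side of $M_t$, and it touches $M_t$ at $x$ and $y$. So $\nabla_y\kappa=0$, and $\nu(y)=\nu(x)+\kappa p$ is the reflection of $\nu(x)$ in $p^\perp$. This gives $\kappa(y,x)=\kappa(x,y)$ and $\langle\nu(x),\nu(y)\rangle=1-\kappa^2P$.

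Since $\partial_t\nu=\nabla H$,
$$
P\,\partial_t\kappa=-\langle\partial_tp,\nu(y)\rangle-\langle p,\nabla H\rangle
=H(y)-H(x)(1-\kappa^2P)-\langle p,\nabla H\rangle .
$$
Thus $\partial_t\kappa=[H]+H\kappa^2$. The second inequality follows because $\partial_t(f\mp\kappa)\le0$.

Take normal coordinates at $x$ and $y$ whose frames correspond under the reflection. Put $D_i=\partial_{x^i}+\partial_{y^i}$ and $\mathcal D=\partial_t-\sum_i D_i^2$. Then
$$
D_ip=-v_ip,\qquad \mathcal Dp=0,\qquad \mathcal D\nu(x)=|A|^2\nu(x).
$$
Consequently
$$
D_iP=-2Pv_i,\qquad \mathcal DP=-2P|v|^2,\qquad \mathcal D(\kappa P)=|A|^2\kappa P-2PA(v,v).
$$
The product rule and (5) give
$$
\mathcal D\kappa=|A|^2\kappa+2\langle(\kappa-A)v,v\rangle-4\langle v,\nabla_x\kappa\rangle=|A|^2\kappa-2\langle v,\nabla_x\kappa\rangle .
$$
At the contact point $\nabla f=\pm\nabla_x\kappa$ and $\mathcal D(f\mp\kappa)\le0$. This proves the first inequality. ∎

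On the diagonal, a bound for $\rho$ gives one more term than a bound for $-\lambda_1$ would.

**Lemma 5.** *Let $f$ be smooth, with $\rho\le f$ near $(x,t)$ at times $\le t$. Suppose $f=-\lambda_1$ at $(x,t)$, and let $e$ be a unit eigenvector for $\lambda_1$. Then at $(x,t)$*
$$
\square f\le2\nabla^2f(e,e),\qquad \partial_tf\le-\nabla^2H(e,e).
$$

*Proof.* Choose an orthonormal basis with $e_1=e$. The tensor $fI+A$ is nonnegative and has the null vector $e$ at $(x,t)$. Hence
$$
\partial_tf\le-(\nabla_tA)(e,e),\qquad -(\nabla^2_{ii}A)(e,e)\le\nabla^2_{ii}f. \tag{6}
$$
The first of these and (2) give the second assertion.

Let $\gamma$ be the geodesic with $\gamma'(0)=e$. Put $h=-2s$ in (4), noting that $a^2=|A\gamma'|^2$ at $s=0$:
$$
\kappa(\gamma(s),\gamma(-s))=a(0)+\tfrac13a'(0)s+\tfrac16a''(0)s^2+O(s^3).
$$
The function $f(\gamma(s))+\kappa(\gamma(s),\gamma(-s))$ is nonnegative and vanishes at $s=0$. Therefore
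$$
-(\nabla^2_{11}A)(e,e)=-a''(0)\le3\nabla^2f(e,e).
$$
Using this for $i=1$ and (6) for $i\ge2$, we get $-(\Delta A)(e,e)\le\Delta f+2\nabla^2f(e,e)$. Now (2) and (6) give the first assertion. ∎

**Lemma 6.** *Work in the region where $\mu>2/\operatorname{dist}(\cdot,\partial\mathcal U)$. Define $v=(\mu-A)^{-1}\nabla\mu$ almost everywhere on $\{\mu>\lambda_n\}$, and $v=0$ elsewhere. Then, in the sense of distributions,*
$$
\mathcal L\frac\mu H\le-\frac2H\langle(\mu-A)v,v\rangle. \tag{7}
$$
*Moreover, on the open subset $\{\mu>\lambda_n\}$ of each time slice, in the sense of distributions,*
$$
\operatorname{div}(A^2v)\ge\mu\operatorname{tr}A^3-\tfrac12(\mu^2+|v|^2)|A|^2-|\operatorname{div}(A^2)|\,|v|. \tag{8}
$$

Inequality (7) is Brendle's, and (8) is a variant of his auxiliary inequality [B, §3].

*Proof.* A semiconvex function has a second-order expansion almost everywhere, and the singular part of its Hessian is nonnegative. So it suffices to check (7) at points where $\mu$ has such an expansion. The same holds for (8), because $A^2v=B\nabla\mu$, where $B=A^2(\mu-A)^{-1}$ is symmetric, nonnegative and locally Lipschitz.

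If $\mu=\lambda_n$ at such a point, then $\square\mu\le0$ by (2), since $\mu I-A\ge0$ has a null vector there.

Otherwise $\mu(x)=\kappa(x,y)$ for some $y\ne x$. By (5), the two meanings of $v$ agree at $x$. So (7) follows from Lemma 4 with $f=\mu$.

For (8), fix this $y$ and let $\tilde\kappa=\kappa(\cdot,y)$. At $x$, the functions $\mu$ and $\tilde\kappa$ agree to first order, and $\nabla^2\mu\ge\nabla^2\tilde\kappa$. Hence, by (5),
$$
\operatorname{div}(B\nabla\mu)\ge\operatorname{div}\big(A^2(\tilde\kappa-A)^{-1}\nabla\tilde\kappa\big)
=\langle\operatorname{div}(A^2),v\rangle-\frac{|A|^2}P+\mu\operatorname{tr}A^3+|Av|^2 .
$$
The last identity in (5) gives (8). ∎

## 3. Blow-up limits

Fix $n,m,\alpha,\beta$. Call a flow *admissible* if it is an $\alpha$-noncollapsed flow in $B_2(0)$, defined for $t\in(-4,0]$ and satisfying (1). On such a flow define
$$
\phi=1-|x|^2+t,\qquad \ell=2\log(\phi H)\quad\text{where }\phi>0 .
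$$
For $\ell_0\ge0$ the set $\{\ell\ge\ell_0\}$ is compact, and $H\ge e^{\ell_0/2}$ on it. The functions $\max\{\mu,4\}$ and $\max\{\rho,4\}$ are continuous on this set.

Suppose $Q$ is continuous on $\{\ell\ge\ell_0\}$, that $Q<c$ where $\ell=\ell_0$, and that $Q\ge c$ somewhere. Then there is a *first contact point* $(x_*,t_*)$: at this point $\ell>\ell_0$ and $Q=c$, and $Q\le c$ at all times $t\le t_*$.

A *model* is an $\alpha$-noncollapsed flow of boundaries of convex sets in $\mathbb R^{n+1}$, defined for $t\in(-\infty,0]$, which satisfies (1) and has $0\in M_0$ and $H(0,0)=1$. We use the following consequences of [HK1, Theorems 1.8, 1.12 and 1.14].

* **Curvature estimate.** On admissible flows, $|A|\le CH$ and $|\nabla A|\le CH^2$ on $\{\ell\ge0\}$, with $C=C(n,\alpha)$.
* **Compactness.** Let $(x_j,t_j)$ be points of admissible flows with $\ell(x_j,t_j)\to\infty$. Move $(x_j,t_j)$ to $(0,0)$, rescale parabolically so that $H(0,0)=1$, and discard positive times. Then a subsequence converges to a model, smoothly and with multiplicity one on compact subsets of $\mathbb R^{n+1}\times(-\infty,0]$. The set of models is sequentially compact in the same sense.

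We call this procedure *blowing up*. Compact parts of the rescaled flows are identified with parts of the limit by writing them as normal graphs, and $\ell$ is carried along as a scalar function. Since $\phi H\to\infty$ at $(x_j,t_j)$, the function $\phi/\phi(x_j,t_j)$ tends smoothly to $1$ after rescaling. Thus
$$
\ell-\ell(x_j,t_j)\longrightarrow2\log H\quad\text{smoothly on compact sets.} \tag{9}
$$
By the regularity remarks in Section 2, $\mu$ converges locally uniformly to the $\mu$ of the model, and $\rho\to0$ locally uniformly.

We need three elementary facts.

**(F1)** *If $A(e,e)=0$ for a unit vector $e$ at the base point of a model, then $M_0$ is invariant under translation along $e$.*

This is the usual splitting. By Hamilton's strong maximum principle [Ha], $A$ has constant rank on $M_0$. The leaves of its null distribution are then complete affine subspaces, and a closed convex set containing a line splits off that line.

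**(F2)** *If $\nabla S=0$ and $\mu\le H$ at a point, then $\nabla H=0$ there.*

By the Codazzi equations, $\nabla A=\nabla H\otimes S$ is totally symmetric. If $\nabla H\ne0$, this forces $S=e\otimes e$ with $e=\nabla H/|\nabla H|$. Then $A(e,e)=H\ge\mu$, so the linear term of (4) in the direction $e$ must vanish. But $(\nabla_eA)(e,e)=|\nabla H|\neq0$.

**(F3)** *Let $V\ne0$ be a parallel distribution on a connected open part of a time slice. Suppose $Se=\sigma e$ for all $e\in V$, where $\sigma>0$ is constant. Then $S=\sigma\pi_V$, where $\pi_V$ is the orthogonal projection. In particular $\sigma\dim V=1$.*

Sectional curvatures between $V$ and $V^\perp$ vanish, so $S=0$ on $V^\perp$ by the Gauss equation.

The next lemma is a stable form of the strong maximum principle.

**Lemma 7.** *Consider flows converging smoothly to a model. Let $G_j\ge0$ and $E_j\ge0$ be functions on them. Assume that on each compact set, for large $j$, the function $G_j$ is Lipschitz and $\mathcal LG_j\le-E_j$ in the sense of distributions. Assume also that $G_j(0,0)=\Gamma$ and that $G_j\le\Gamma+o(1)$ locally uniformly. Then for every compact $\Omega\subset\{t<0\}$,*
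$$
\iint_\Omega\big(|G_j-\Gamma|+|\nabla G_j|^2+E_j\big)\longrightarrow0 .
$$

*Proof.* Choose a cutoff $\zeta\ge0$, compactly supported in $\{t<0\}$, with $\zeta=1$ on $\Omega$. The time slices of the model are connected. So $\operatorname{spt}\zeta$ can be reached from $(0,0)$ by finitely many chains of coordinate cylinders going backward in time. Let $\Omega'$ be a compact set containing these cylinders, and put $u_j=\sup_{\Omega'}G_j-G_j$.

For large $j$ we have $0\le u_j\le\Gamma+1$ and $\mathcal Lu_j\ge E_j$ on $\Omega'$, and $u_j(0,0)\to0$. The coefficients of $\mathcal L$ converge smoothly. The weak Harnack inequality [T] bounds the integral of a nonnegative supersolution over an earlier cylinder by a constant times its infimum over a later one. Applied along the chains, it gives $\iint_{\operatorname{spt}\zeta}u_j\to0$.

The function $w_j=(2\Gamma+3)u_j-u_j^2$ satisfies $\mathcal Lw_j\ge E_j+2|\nabla G_j|^2$. Testing with $\zeta$ gives
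$$
\iint\zeta\,(E_j+2|\nabla G_j|^2)\le C\iint_{\operatorname{spt}\zeta}w_j\to0 . \qquad ∎
$$

The following is the qualitative estimate of [B, HK2, L1] for models. We include a proof, close to that of [L1], because we need the equality case.

**Lemma 8.** *Every model satisfies $\mu\le H/k$. If equality holds at $(0,0)$, then $M_t$ is a round cylinder $\mathbb R^m\times S^k$ for all sufficiently negative $t$.*

*Proof.* Let $\sigma$ be the maximum of $\mu(0,0)$ over all models. By recentring and rescaling, $\mu\le\sigma H$ on every model. Take any model with $\mu(0,0)=\sigma$. Apply (7) and Lemma 7 to the constant sequence $G_j=\mu/H$. This shows that for $t<0$ we have $\mu\equiv\sigma H$, and $\nabla\mu=0$ on $\{\mu>\lambda_n\}$.

Suppose that $\mu>\lambda_n$ everywhere in $\{t<0\}$. Then $H$ and $|A|^2=\partial_t\log H$ are spatially constant, and Simons' identity gives
$$
0=|\nabla A|^2+\sum_{i<j}\lambda_i\lambda_j(\lambda_i-\lambda_j)^2 .
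$$
By convexity $\nabla A=0$. So the slices are round cylinders or spheres, on which $\mu=\lambda_n$. This is a contradiction.

Hence the nonnegative tensor $\sigma I-S$, which is annihilated by $\mathcal L$, has a null vector somewhere. By Hamilton's strong maximum principle, its kernel is a nonzero parallel distribution for all sufficiently negative $t$. Let $q$ be its dimension.

By (F3), $\sigma=1/q$ and $\nabla S=0$. By (F2), $\nabla A=0$. So these slices are round cylinders $\mathbb R^{n-q}\times S^q$, and (1) forces $q\ge k$. Both assertions follow. ∎

We now construct the correction of $\log H$.

**Lemma 9.** *For every $c>1$ there are $C_1,C_2>0$ such that the scale-invariant function*
$$
\chi=C_1|S|^2+C_2\frac{|\nabla H|^2}{H^4}
$$
*satisfies $\mathcal L(2\log H+\chi)<2c\,\partial_tH$ at the base point of every model.*

*Proof.* Let $J$ be the value at $(0,0)$ of
$$
\mathcal L\big(2\log H+C_2H^{-4}|\nabla H|^2\big)-2c\,\partial_tH .
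$$
This is a continuous function on the compact set of models.

If $\nabla S(0,0)=0$, then $\nabla H(0,0)=0$ by Lemma 8 and (F2). In that case (3) gives
$$
J=-2(c-1)|A|^2-2C_2|\nabla^2H|^2-2c\,\Delta H\le-\frac{2(c-1)}n+\frac{nc^2}{2C_2}.
$$
Fix $C_2$ so that the right side is negative. Then $|\nabla S|(0,0)$ has a positive lower bound on the compact set $\{J\ge0\}$. So for large $C_1$ we have $J-2C_1|\nabla S|^2(0,0)<0$ on all models. By (3), this is the assertion. ∎

## 4. The exterior estimate

**Proposition 10.** *For every $c>1$ there is $\Lambda>0$ such that every admissible flow satisfies*
$$
(\ell-\Lambda)\,\frac\rho H\le c\qquad\text{on }\{\ell\ge\Lambda\}.
$$

*Proof.* Take $\chi$ from Lemma 9. By the curvature estimate, $0\le\chi\le\chi_0$ on $\{\ell\ge0\}$, with $\chi_0$ independent of the flow. Put
$$
L=\ell+\chi,\qquad Q=(L-\Lambda)\frac{\max\{\rho,4\}}H\qquad\text{on }\{\ell\ge0\}.
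$$
It suffices to show that $Q<c$ on all admissible flows when $\Lambda$ is large.

**Step 1: the barrier.** Suppose not. Then there are $\Lambda_j\to\infty$, with $\Lambda_j>\chi_0$, and admissible flows with first contact points $(x_j,t_j)$. At these points $\ell\ge\Lambda_j-\chi_0\to\infty$ and
$$
0<L-\Lambda_j\le\ell\le2\log H .
$$
Since $Q=c$ and $H\to\infty$, we have $\rho(x_j,t_j)>4$ for large $j$.

Blow up at $(x_j,t_j)$. Then
$$
\varepsilon=\varepsilon_j:=\frac\rho H(x_j,t_j)=\frac c{L(x_j,t_j)-\Lambda_j}\longrightarrow0 .
$$
By (9), $l_j:=L-L(x_j,t_j)$ converges smoothly to $l=2\log H+\chi-\chi(0,0)$. On any compact set, for large $j$, the rescaled flows satisfy $\rho\le f$, where
$$
f:=\frac{cH}{L-\Lambda_j}=\varepsilon H+\varepsilon^2g_j,\qquad
g_j=-\frac{Hl_j}{c+\varepsilon l_j}\longrightarrow g:=-\frac{Hl}c\quad\text{smoothly.}
$$
Equality $\rho=f$ holds at the base point, which we denote by $x$. There
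$$
\square f=-\frac{\varepsilon^2}c\,\mathcal Ll+o(\varepsilon^2),\qquad \partial_tf=\varepsilon\,\partial_tH+o(\varepsilon), \tag{10}
$$
where $\mathcal Ll$ and $\partial_tH$ are evaluated on the model.

We claim that, along a subsequence,
$$
\square f\le-2\varepsilon\,\partial_tf+o(\varepsilon^2)\qquad\text{at }x. \tag{11}
$$
Together, (10) and (11) give $\mathcal Ll\ge2c\,\partial_tH$, which contradicts Lemma 9.

It remains to prove (11). After passing to a subsequence, one of the following holds:

* (a) $\rho(x)=-\lambda_1(x)$ for every $j$;
* (b) $\rho(x)=-\kappa(x,y)$ with $y=y_j\neq x$, and the rescaled distance $d$ converges to a finite limit;
* (c) $\rho(x)=-\kappa(x,y)$ with $y=y_j\neq x$, and $d\to\infty$.

In cases (b) and (c), Lemma 4 gives
$$
\rho(y)\ge\rho(x),\qquad \square f\le-2\langle v,\nabla f\rangle,\qquad [H]\le-\partial_tf. \tag{12}
$$

**Step 2: cases (a) and (b).** In case (b) we have $f(y)\ge\rho(y)\ge\rho(x)=f(x)$. Hence $-\langle v,\nabla f\rangle\le[f]$, and (12) gives
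$$
\square f\le2[f]=2\varepsilon[H]+2\varepsilon^2[g_j]\le-2\varepsilon\,\partial_tf+2\varepsilon^2[g_j]. \tag{13}
$$
In case (a), let $e_j$ be a unit eigenvector for $\lambda_1$ and define $[u]=\nabla^2u(e_j,e_j)$. Then (13) holds by Lemma 5. So in both cases we must show that $[g_j]\to0$.

Suppose first that we are in case (a), or in case (b) with $d\to0$. We may assume that $e_j$, respectively $(y-x)/d$, converges to a unit tangent vector $e$. On the model, $A(e,e)=-\lim\varepsilon_j=0$. Also $[g_j]\to\nabla^2g(e,e)$. In case (b) this follows from Taylor's theorem, because $p^\top=\exp_x^{-1}y+O(d^3)$.

By (F1), $M_0$ is invariant under translation along $e$. So is $g|_{M_0}$, which is a function of $H$, $|A|$ and $|\nabla H|$. Thus $\nabla^2g(e,e)=0$.

Suppose next that $d$ has a positive limit. We may assume that $y_j\to y_\infty\in M_0$. Then $\kappa(0,y_\infty)=0$, so $y_\infty$ lies in the tangent plane at $0$. By convexity, the segment from $0$ to $y_\infty$ lies in $M_0$. By (F1), $g$ is constant along this segment, and again $[g_j]\to0$.

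**Step 3: case (c).** Let $h=H(y)/H(x)$. We first show that
$$
h\ge1-C\varepsilon, \tag{14}
$$
with $C$ independent of $j$.

Work in the original scale. Since $1/\varepsilon\le\ell(x)$,
$$
|y-x|\le\frac2{\rho(x)}\le\frac{2\ell(x)}{H(x)}=2\ell(x)e^{-\ell(x)/2}\phi(x)=o(\phi(x)).
$$
Hence $\phi(y)\ge\phi(x)/2$, and so $\ell(y)\ge\ell(x)+2\log(h/2)$.

Noncollapsing and $\rho(y)\ge\rho(x)$ give $h\ge\alpha\varepsilon$. Therefore, for large $j$, we have $\ell(y)>0$ and
$$
L(y)-\Lambda_j\ge\frac c\varepsilon+2\log\frac h2-\chi_0>0 .
$$
Now $Q(y)\le c$ and $\rho(y)/H(y)\ge\varepsilon/h$. It follows that
$$
h\ge1+\frac\varepsilon c\Big(2\log\frac h2-\chi_0\Big).
$$
Inserting $h\ge\alpha\varepsilon$ on the right shows that $h\ge\frac12$ for large $j$. Inserting $h\ge\frac12$ then proves (14).

Return to the rescaled flow. Here $P\to\infty$ and $|v|\le2/d\to0$. By (12) and (14),
$$
-\langle v,\nabla f\rangle
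=\varepsilon[H]-\varepsilon\,\frac{h-1}P-\varepsilon^2\langle v,\nabla g_j\rangle
\le-\varepsilon\,\partial_tf+o(\varepsilon^2).
$$
With (12), this proves (11). ∎

## 5. The largest principal curvature

**Proposition 11.** *For every $c>m$ there is $\Lambda>0$ such that every admissible flow satisfies*
$$
(\ell-\Lambda)\Big(\frac{k\lambda_n}H-1\Big)\le c\qquad\text{on }\{\ell\ge\Lambda\}.
$$

*Proof.* Fix $b\in(m,c)$. Choose a smooth function $\psi$ with $\psi=0$ on $(-\infty,b]$ and $0<\psi''\le1$ on $(b,\infty)$. Let $\Gamma=\psi(c)>0$. It suffices to show that, for large $\Lambda$,
$$
\operatorname{tr}\psi\big((\ell-\Lambda)(kS-I)\big)<\Gamma\qquad\text{on }\{\ell\ge\Lambda\}.
$$

Suppose not. Blow up at first contact points $(x_j,t_j)$ for a sequence $\Lambda_j\to\infty$, and put $N_j=\ell(x_j,t_j)-\Lambda_j$. At the base point $N_j(k\lambda_n/H-1)>b$. By Lemma 8, $N_j\to\infty$. Define
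$$
B_j=N_j(kS-I),\qquad G_j=\operatorname{tr}\psi(B_j),\qquad W_j=\psi'(B_j).
$$
By (9), $(\ell-\Lambda_j)/N_j\to1$ locally uniformly. So, locally uniformly, the eigenvalues of $B_j$ are at most $c+o(1)$, and $G_j\le\Gamma+o(1)$. Also $G_j(0,0)=\Gamma$. Since $\psi'$ vanishes below $b$, the tensors $W_j$ are locally uniformly bounded, and
$$
(kS-I)W_j=N_j^{-1}B_j\psi'(B_j)\longrightarrow0\quad\text{locally uniformly.} \tag{15}
$$

In an eigenbasis of $B_j$ we have $\nabla_i(W_j)_{pq}=\theta_{pq}\nabla_i(B_j)_{pq}$. Here $\theta_{pq}\in[0,1]$ is the divided difference of $\psi'$ at the $p$th and $q$th eigenvalues. Since $\mathcal LB_j=0$,
$$
\mathcal LG_j=-\sum_{i,p,q}\theta_{pq}\big(\nabla_i(B_j)_{pq}\big)^2\le-|\nabla W_j|^2 .
$$

Apply Lemma 7 and Fubini's theorem, and pass to a subsequence. We obtain a coordinate ball $O$ in a negative time slice of the model such that $G_j\to\Gamma$ in $L^1(O)$ and $\nabla W_j\to0$ in $L^2(O)$. By Rellich's theorem, after passing to a further subsequence, $W_j$ converges almost everywhere on $O$ to a parallel symmetric tensor $W$, and $G_j\to\Gamma$ almost everywhere on $O$. Fix a point $z\in O$ at which both sequences converge.

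Since $\Gamma>0$, the largest eigenvalue of $B_j(z)$ stays a definite amount above $b$. So $W\ne0$. By (15), $S=\frac1kI$ on the image of $W$, which is a parallel distribution. By (F3), $W$ has rank $k$.

For large $j$, therefore, $W_j(z)$ has rank at least $k$. This means that the $k$ largest eigenvalues of $B_j(z)$ all exceed $b$. Averaging them gives, at $z$,
$$
b<N_j\Big(\frac{\lambda_{m+1}+\dots+\lambda_n}H-1\Big)=-N_j\frac{\lambda_1+\dots+\lambda_m}H\le mN_j\frac\rho H. \tag{16}
$$

Choose $c'\in(1,b/m)$, and let $\Lambda'$ be the constant that Proposition 10 gives for $c'$. At $z$ we have $\ell-\Lambda'=N_j+\Lambda_j+O(1)\ge N_j$ for large $j$. Hence $N_j\rho/H\le c'$ at $z$, contradicting (16). ∎

## 6. The interior estimate

**Proposition 12.** *For every $c>m$ there is $\Lambda>0$ such that every admissible flow satisfies*
$$
(\ell-\Lambda)\Big(\frac{k\mu}H-1\Big)\le c\qquad\text{on }\{\ell\ge\Lambda\}.
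$$

*Proof.* For large $\Lambda$ we have $\mu\ge H/n>4$ on $\{\ell\ge\Lambda\}$, so the left side is continuous there. Suppose the assertion fails. Blow up at first contact points $(x_j,t_j)$ for a sequence $\Lambda_j\to\infty$, and put $N_j=\ell(x_j,t_j)-\Lambda_j$.

At the base point $k\mu/H-1=c/N_j>0$. By Lemma 8, $N_j\to\infty$, and the model has $\mu=H/k$ at $(0,0)$. Its slices are therefore round cylinders $\mathbb R^m\times S^k$ for very negative $t$. Fix a nonzero smooth cutoff $\zeta\ge0$ whose compact support $\Omega$ lies in this cylindrical region.

The functions
$$
G_j=N_j\Big(\frac{k\mu}H-1\Big)_+
$$
satisfy $G_j(0,0)=c$ and, by (9), $G_j\le c+o(1)$ locally uniformly. By (7), they satisfy $\mathcal LG_j\le-E_j$ with
$$
E_j=\frac{2kN_j}H\langle(\mu-A)v,v\rangle\,\mathbf 1_{\{G_j>0\}} .
$$

Fix $m<b_1<b_2<b_3<c$. Apply Proposition 11 with the constant $b_1$. Since $\Lambda_j\to\infty$, it gives $N_j(k\lambda_n/H-1)\le b_1$ near $\Omega$ for large $j$. So on $\Omega_j:=\Omega\cap\{G_j>b_2\}$ we have
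$$
\frac{kN_j}H(\mu-\lambda_n)\ge b_2-b_1,\qquad\text{and hence}\qquad E_j\ge2(b_2-b_1)|v|^2 .
$$
Lemma 7 now gives
$$
\iint_\Omega\big(|G_j-c|+|\nabla G_j|^2\big)+\iint_{\Omega_j}|v|^2\longrightarrow0. \tag{17}
$$

On the cylinder, $\mu\operatorname{tr}A^3-\frac12\mu^2|A|^2=\frac k2\mu^4>0$. So by (8) there are $c_0,C>0$ such that, for large $j$,
$$
\operatorname{div}(A^2v)\ge c_0-C|v|^2\qquad\text{on }\{G_j>b_2\}\text{ near }\Omega .
$$
The Lipschitz function $\zeta\,(G_j-b_3)_+$ has compact support in this set. Test with it on each slice and integrate in time:
$$
c_0\iint\zeta\,(G_j-b_3)_+\le C'\iint_{\Omega_j}\big(|v|^2+|v|+|v|\,|\nabla G_j|\big).
$$
By (17), the right side tends to $0$, while the left side tends to $c_0(c-b_3)\iint\zeta>0$. This is a contradiction. ∎

**Proof of Theorem 1.** Translate and rescale so that $(x_0,t_0)=(0,0)$ and $R=2$. The flow is then admissible, and $\ell(0,0)=2\log(RH)-2\log2$. Apply Proposition 10 with $c=1+\eta/2$ and Proposition 12 with $c=m+\eta/2$, and take $H_*$ large. ∎

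**Proof of Corollary 2.** The flow remains $\alpha$-noncollapsed by [A], and it continues to satisfy (1). Apply Theorem 1 at $(x,t)$ with $R=\sqrt t$. Points $y\notin B_R(x)$ have $|\kappa(x,y)|\le2/R$, which is below both bounds when $RH$ is large. This proves the estimates for $\rho$ and $\mu$.

If $-a\le\lambda_i\le b$ for all $i$, then $\sum_i(b-\lambda_i)(\lambda_i+a)\ge0$. That is,
$$
|A|^2\le(b-a)H+nab .
$$
Take for $a$ and $b$ the bounds just proved, with a small $\eta'$ in place of $\eta$. Writing $\epsilon=1/\log(tH^2)$, we obtain
$$
\frac{k|A|^2}{H^2}\le1+(m+\eta')\epsilon+m(1+\eta')\epsilon+O(\epsilon^2).
$$
This gives the last estimate. ∎

## 7. Sharpness: proof of Theorem 3

Write points of $\mathbb R^{n+1}$ as $(z,w)\in\mathbb R^m\times\mathbb R^{k+1}$, and let $s=|z|$. For $0<a\le\frac14$ and $0<\delta\le\frac1{2m}$ consider the smooth closed hypersurface
$$
M_0=\big\{|w|^2=\delta(1-s^2)(a+s^2)\big\}.
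$$
Along $M_0$, the Hessian of the defining function $|w|^2-\delta(1-s^2)(a+s^2)$ has $m$ eigenvalues of size $O(\delta)$. Its other eigenvalues equal $2$. By eigenvalue interlacing, $\lambda_1+\dots+\lambda_{m+1}>0$ if $\delta=\delta(n)$ is small. Fix such a $\delta$.

Then $M_0$ is mean-convex, is $\alpha$-noncollapsed and satisfies (1), for some $\alpha,\beta>0$ depending on $a$. Let $M_t$, $t\in[0,T)$, be its maximal flow. It is $O(m)\times O(k+1)$-equivariant. In particular, the subsets $\{z=0\}$, $\{w=0\}$ and $\{w_1=0\}$ of the parameter manifold do not depend on $t$.

**Step 1: the time of existence.** We use the standard hyperboloid barrier (see [E]). We have
$$
(\partial_t-\Delta)\big(|w|^2-\delta|z|^2+kt\big)\le-2k+2\delta m+k\le0 .
$$
So $|w|^2-\delta|z|^2+kt\le\delta a$ on $M_t$. Evaluating at $z=0$ gives $T\le\delta a/k$.

**Step 2: graphical description.** The $w_1$-component of $\nu$ is annihilated by $\square$. It vanishes on $\{w_1=0\}$ and is initially positive on $\{w_1>0\}$, so it stays positive there. Hence $M_t\setminus\{w=0\}$ is a graph $|w|=u(s,t)$. The function $u$ is smooth and even in $s$, and
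$$
u_t=\theta u_{ss}+\frac{m-1}su_s-\frac ku,\qquad \theta=\frac1{1+u_s^2}. \tag{18}
$$
Put $U=u^2$ and $q=uu_s/s$. The function $q$ is also smooth and even. Initially $q=\delta(1-a-2s^2)$, which is at least $\delta/4$ for $s\le\frac12$.

We use pseudolocality [CY, §7]. If $M_0\cap B_r(x)$ is a graph through $x$ with $|A|\le1/r$, then $|A|\le(\epsilon_nr)^{-1}$ on $M_t\cap B_{\epsilon_nr}(x)$ for $t<\min\{T,\epsilon_n^2r^2\}$. On a smaller ball, the interior estimates of [EH] then give $|\nabla A|\le Ct^{-1/2}$.

As $a\to0$, the hypersurfaces $M_0\cap\{s>\frac18\}$ converge smoothly, and $T\to0$. So points starting in $\{s\ge\frac14\}$ keep bounded curvature, and their positions and normals change by $o(1)$ during $[0,T)$. We can therefore fix $a$ so small that, for all $t<T$:

* the curvature is uniformly bounded on $M_t\cap\{s\ge\frac13\}$;
* $u(\cdot,t)$ is defined on $[0,\frac12]$;
* at $s=\frac12$ we have $q\ge\delta/8$, and $u_s$ is uniformly bounded.

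**Step 3: a lower bound for $q$.** Equation (18) can be written as
$$
\tfrac12U_t=\theta\,(1+q+sq_s)+(m-1)q-(k+1),\qquad \theta=\big(1+s^2q^2/U\big)^{-1}. \tag{19}
$$
Differentiating in $s$ and using $U_s=2sq$, we get
$$
q_t=\theta q_{ss}+\frac{2\theta+m-1}s\,q_s-\frac{2\theta^2q}U\,(1+q+sq_s)\Big(q+sq_s-\frac{s^2q^2}U\Big).
$$
At a positive spatial minimum of $q$ in $[0,\frac12)$, this gives
$$
q_t\ge-\frac{2q^2(1+q)}U. \tag{20}
$$
This includes a minimum at $s=0$, where $q_s/s$ is interpreted as $q_{ss}\ge0$.

Let $\underline q>0$ be the solution on $[0,T)$ of
$$
\underline q'=-\frac{2\underline q^2(1+2\underline q)}{U(0,t)},\qquad \underline q(0)=\frac\delta{16}.
$$
We claim that $q>\underline q$ on $[0,\frac12]\times[0,T)$. Otherwise there is a first contact, which cannot occur at $s=\frac12$. At that time $q>0$, so $U\ge U(0,t)$. Then (20) gives $q_t>\underline q'$ at the contact point, which is impossible. In particular, $u_s\ge0$ on $[0,\frac12]$.

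**Step 4: the neck pinches at $s=0$.** Since $H>0$, the function $u(0,t)$ is decreasing. Suppose its limit is positive. Then $u$ is bounded below on $[0,\frac12]\times[0,T)$.

By (18), $(u_s)_t\le ku_s/u^2$ at a positive interior maximum of $u_s$. So $u_s$ is bounded. As an equation in $(z,t)$, (18) is then uniformly parabolic, and interior estimates bound the curvature on $\{s\le\frac13\}$ up to time $T$. Together with Step 2, this contradicts the maximality of $T$. Hence $u(0,t)\to0$.

**Step 5: asymptotics.** Let $x_t\in M_t$ be a point with $z=0$, and evaluate all quantities there. The principal curvatures are $-q/u$, with multiplicity $m$, and $1/u$, with multiplicity $k$. Thus $H=(k-mq)/u$.

Since $1/u\le\mu\le H/\alpha$, we have $H\to\infty$. By Corollary 2,
$$
\frac q{k-mq}=-\frac{\lambda_1}H\le\frac{1+o(1)}{2\log H}, \tag{21}
$$
so $q\to0$. By (19), $U_t=2(mq-k)\to-2k$. Therefore
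$$
U(0,t)\sim2k(T-t),\qquad 2\log H\sim|\log(T-t)| .
$$
Since $0<\underline q<q\to0$, the equation for $\underline q$ gives $(1/\underline q)'=\dfrac{1+o(1)}{k(T-t)}$. Consequently
$$
q>\underline q\sim\frac k{|\log(T-t)|}\sim\frac k{2\log H}.
$$
Together with (21), this shows that $q\sim k/(2\log H)$. It follows that
$$
-\frac{\lambda_1}H\sim\frac1{2\log H},\qquad
\frac{k\lambda_n}H-1=\frac{mq}{k-mq}\sim\frac m{2\log H},
$$
$$
\frac{k|A|^2}{H^2}-1=\frac{k(k+mq^2)}{(k-mq)^2}-1\sim\frac m{\log H}.
$$
The statements for $\rho$ and $\mu$ follow from $\rho\ge-\lambda_1$, $\mu\ge\lambda_n$ and the upper bounds in Corollary 2. ∎
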